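\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{General position subsets below the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha_{d,s}(N)$ be the size of a general position subset that can be guaranteed among $N$ points in $\mathbb{R}^d$ with no $d+s$ on a hyperplane. Suk and Zeng proved $\alpha_{d,s}(N)\leq N^{1/2+o(1)}$ for a range of pairs $(d,s)$, and asked whether $\alpha_{d,s}(N)=o(N^{1/2})$ for some pair. We show that this holds, with a power saving, for every pair in their range, and hence in every dimension $d\geq 3$. Moreover, the exponent of $\alpha_{d,s}(N)$ is at most $\max\{\frac1s+\frac1{d-1},\frac2d\}$, which is within a factor of two of the lower bound $\frac1d$ once $s\geq d+2$. For large $s$ and $d\not\equiv 1\pmod 4$, we also go below the exponent $1/\lceil d/2\rceil$ that comes from counting sums. Finally, we show that the term $\frac1s$ cannot be lowered past $\frac1{s+1}$ by point sets with few types of affine dependencies.
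\end{abstract}

\section{Introduction}

We say that a set of points in $\mathbb{R}^d$ is in \emph{general position} if every hyperplane contains at most $d$ of them. For $s\geq 2$, let $\alpha_{d,s}(N)$ denote the largest integer $m$ such that every set of $N$ points in $\mathbb{R}^d$, with no $d+s$ on a hyperplane, has an $m$-point subset in general position.

The study of this function goes back to Erd\H{o}s \cite{E}, who asked about the case $d=s=2$. F\"uredi \cite{F} showed that $\alpha_{2,2}(N)=o(N)$, and Balogh and Solymosi \cite{BS} obtained the first power saving, $\alpha_{2,2}(N)\leq N^{5/6+o(1)}$, using hypergraph containers \cite{BMS,ST}. In every dimension, a greedy argument gives
\begin{equation}\label{greedy}
\alpha_{d,s}(N)\geq \Omega(N^{1/d}),
\end{equation}
and only logarithmic improvements are known; see Cardinal, T\'oth, and Wood \cite{CTW}.

For $d\geq3$, Suk and Zeng \cite{SZ} proved that the exponent of $\alpha_{d,2}(N)$ is at most $\frac12+\frac1{2d}$ for odd $d$, and at most $\frac12+\frac1{d-1}$ for even $d$. They also proved $\alpha_{d,s}(N)\leq N^{1/2+o(1)}$ for all $d,s\geq 3$ satisfying
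\begin{equation}\label{range}
ds+2>2d+2s\quad(d\text{ odd}),\qquad ds+2>2d+3s\quad(d\text{ even}).
\end{equation}
None of these exponents falls below $\frac12$, however large $d$ and $s$ are. This led them to ask whether $\alpha_{d,s}(N)=o(N^{1/2})$ for some fixed $d,s\geq 3$ \cite[Problem~6.1]{SZ}. Our first result shows that the exponent in fact tends to zero as $d$ and $s$ grow.

\begin{theorem}\label{main}
Let $d\geq 3$ and $s\geq 2$ be fixed, and let $h=\lceil d/2\rceil$. Then
\begin{equation*}
\alpha_{d,s}(N)\leq N^{\gamma+o(1)},\qquad\text{where}\quad \gamma=\max\left\{\frac{d+s-1}{(2h-1)s},\ \frac1h\right\}.
\end{equation*}
\end{theorem}

\noindent For example, $\alpha_{5,3}(N)\leq N^{7/15+o(1)}$ and $\alpha_{5,6}(N)\leq N^{1/3+o(1)}$. For fixed $s$ and large $d$, we have $\gamma=\frac1s+O(\frac1d)$. For $s\geq d+2$, we have $\gamma=\frac1h\leq\frac2d$, so \eqref{greedy} has the right exponent up to a factor of two. For $s=2$ we recover the bounds of Suk and Zeng, and we do not improve them.

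The exponent $\frac1h$ is a second barrier. The proof of Theorem~\ref{main} only uses the affine dependency $x_1+\dots+x_h=y_1+\dots+y_h$. By a theorem of Koml\'os, Sulyok, and Szemer\'edi \cite{KSS}, any $N$ lattice points include $\Omega(N^{1/h})$ points with no such dependency. In dimensions three and four, this barrier is again $N^{1/2}$. We get past it by using dependencies whose coefficients grow with $N$.

\begin{theorem}\label{beyond}
Let $d\geq 3$ with $d\not\equiv 1\pmod 4$, let $h=\lceil d/2\rceil$, and let $s>h(d-1)$. Then there is a constant $c=c(d,s)>0$ such that
\begin{equation*}
\alpha_{d,s}(N)\leq O\left(N^{\frac1h-c}\right).
\end{equation*}
\end{theorem}

\noindent For example, $\alpha_{3,s}(N)\leq O(N^{0.49})$ when $s\geq 100$. Together, the two theorems answer the question of Suk and Zeng in every dimension $d\geq 3$.

\begin{corollary}\label{answer}
If $d,s\geq3$ satisfy \eqref{range}, then $\alpha_{d,s}(N)\leq O(N^{1/2-c})$ for some $c=c(d,s)>0$.
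\end{corollary}

\noindent Indeed, \eqref{range} says exactly that the first term in the definition of $\gamma$ is less than $\frac12$. For $d\geq5$, the second term is at most $\frac13$. For $d\in\{3,4\}$, condition \eqref{range} reads $s>2(d-1)$, and Theorem~\ref{beyond} applies.

\medskip

Our last result explains the term $\frac1s$. By a \emph{circuit} in $\mathbb{R}^d$ we mean a minimal affinely dependent set of at most $d+1$ points. Its \emph{shape} is the coefficient vector of its affine dependency, taken up to scaling and reordering.

\begin{theorem}\label{shapes}
Let $d,s\geq 2$ be fixed. Suppose $P$ is a set of $N$ points in $\mathbb{R}^d$ with no $d+s$ on a hyperplane, and the circuits in $P$ have at most $K$ shapes, where $K\geq1$. Then $P$ contains $\Omega(N^{1/(s+1)}K^{-1/d})$ points in general position.
\end{theorem}

\noindent For any $\epsilon>0$, the point sets in Theorem~\ref{main} can be chosen with at most $N^\epsilon$ shapes (see the end of Section~\ref{sec_main}). Among point sets with few shapes, the best exponent therefore lies between $\frac1{s+1}$ and $\frac1s+O(\frac1d)$.

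\medskip

Let us describe how this work relates to earlier results. As in \cite{BS,SZ}, our point sets are generic projections of random subsets of a grid. Chen, Ge, and Shu \cite{CGS} recently projected the whole grid and used a Lefmann-type bound \cite{L} to prove the lower bound $p^{h-o(1)}$ for the Hadwiger--Debrunner number $\mathrm{HD}_d(p,d+1)$. Replacing the grid in their argument by an evasive set \cite{DL} already gives the exponent $\frac1h+\epsilon$ for $\alpha_{d,s}(N)$ when $s$ is very large. This says nothing about small $s$, and it does not go below $\frac12$ for $d\in\{3,4\}$. Keller \cite{K} has since proved $\mathrm{HD}_d(p,d+1)\geq p^{d-o(1)}$, but her construction uses thin slabs in place of hyperplanes and does not bound $\alpha_{d,s}(N)$.

The statement about random sets behind Theorem~\ref{main} is, up to a factor $n^{o(1)}$, a theorem of Dellamonica, Kohayakawa, Lee, R\"odl, and Samotij \cite{DKLRS2} on $B_h$-sets. We give a short proof that loses only logarithmic factors. The proof of Theorem~\ref{beyond} combines two known ideas. One is to divide differences by many different moduli, as in Cilleruelo and Timmons \cite{CT} and in \cite[Section~5]{SZ}. The other is to apply the Kleitman--Winston algorithm \cite{KW} to a graph generated by a small seed set, as in \cite{KLRS,DKLRS1}.

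Throughout, $[n]=\{1,\dots,n\}$, logarithms are in base two, and implicit constants may depend on $d$, $s$, and the dimension $D$ of the grid. With $d$ fixed, we call a subset of $\mathbb{R}^D$ \emph{free} if any $d+1$ or fewer of its points are affinely independent.

\section{Supersaturation of additive tuples}

Fix $h\geq 2$. Let $\mathcal{H}$ be the $2h$-uniform hypergraph on $[n]^D$ whose edges are the sets of $2h$ distinct points that can be labelled so that
\begin{equation}\label{eq}
x_1+\dots+x_h=y_1+\dots+y_h.
\end{equation}
For a hypergraph $\mathcal{G}$, we write $e(\mathcal{G})$ for its number of edges, and $\Delta_i(\mathcal{G})$ for the largest number of edges containing a given set of $i$ vertices.

The next lemma says that the edges inside any large set are evenly spread. The point is to compare the codegrees in a set with the actual number of edges in that set, and not with the number guaranteed by its size.

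\begin{lemma}\label{super}
Let $V=(hn)^D$, and let $f$ be a real number with $f^{2h-1}\geq V$. If $C\subset[n]^D$ has size $m\geq\max\{V/f^{h-1},\,4h^2f\}$, then $\mathcal{H}[C]$ has at least one edge, and
\begin{equation*}
\Delta_i(\mathcal{H}[C])\leq \kappa\left(\frac fm\right)^{i-1}\frac{e(\mathcal{H}[C])}{m}\quad\text{for all }2\leq i\leq 2h,
\end{equation*}
where $\kappa=2(2h)!(2h)^{2h}$.
\end{lemma}

\begin{proof}
For $\theta\in[0,1]^D$, let $F(\theta)=\sum_{x\in C}e^{2\pi\sqrt{-1}\langle x,\theta\rangle}$, and let $J_q=\int|F(\theta)|^q\,d\theta$. Then $J_2=m$, and $E:=J_{2h}$ is the number of ordered solutions of \eqref{eq} in $C$, with repetitions allowed. A sum of $h$ points of $C$ takes at most $V$ values, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{energy}
E\geq m^{2h}/V.
\end{equation}

\begin{claim}\label{fix}
If $2\leq i\leq 2h$ and the values of $i$ variables in \eqref{eq} are prescribed, then there are at most $Ef^{i-1}/m^i$ solutions in $C$.
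\end{claim}

\begin{proof}[Proof of Claim]
Suppose first that $i\leq 2h-2$. The number of solutions is the integral of a character times $2h-i$ factors, each equal to $F$ or $\overline F$. Hence it is at most $J_{2h-i}$. By \eqref{energy} and $V/m\leq f^{h-1}$, we have $m/E\leq f^{h-1}/m^{2h-2}$. H\"older's inequality between the exponents $2$ and $2h$ now gives
\begin{equation*}
J_{2h-i}\leq J_2^{\frac{i}{2h-2}}J_{2h}^{1-\frac{i}{2h-2}}=E\left(\frac mE\right)^{\frac{i}{2h-2}}\leq\frac{Ef^{i/2}}{m^i}\leq\frac{Ef^{i-1}}{m^i}.
\end{equation*}
For $i\in\{2h-1,2h\}$ there is at most one solution, and $1\leq EV/m^{2h}$ by \eqref{energy}. The claim follows from $V/m\leq f^{h-1}\leq f^{2h-2}$ when $i=2h-1$, and from $V\leq f^{2h-1}$ when $i=2h$.
\end{proof}

By Claim~\ref{fix} with $i=2$, the number of solutions in which two variables coincide is at most
\begin{equation*}
\binom{2h}{2}\cdot m\cdot\frac{Ef}{m^2}\leq\frac E2.
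\end{equation*}
Each edge accounts for at most $(2h)!$ solutions, so $e(\mathcal{H}[C])\geq E/(2(2h)!)>0$. On the other hand, $i$ given points can be assigned to variables in at most $(2h)^{2h}$ ways. Thus $\Delta_i(\mathcal{H}[C])\leq(2h)^{2h}Ef^{i-1}/m^i$, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec_main}

We begin with a lemma that turns containers for free sets into point sets. It will be used for both upper bounds. Given $d\geq3$, $s\geq2$, and $D\geq d$, we set
\begin{equation}\label{nu}
\nu=\frac{s(D-d+1)}{d+s-1},
\end{equation}
and note that $0<\nu<D$.

\begin{lemma}\label{reduction}
Let $a>0$ be fixed. Suppose that for all large $n$, there is a family $\mathcal{C}$ of subsets of $[n]^D$ with the following properties.
\begin{itemize}
\item[(a)] $\log|\mathcal{C}|\leq O(n^a\log^2n)$.
\item[(b)] $|C|\leq O(n^{D-\nu+a}\log n)$ for every $C\in\mathcal{C}$.
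\item[(c)] Every free set $I\subset[n]^D$ with $|I|\geq n^a\log^3n$ has at least $|I|/4$ points in some $C\in\mathcal{C}$.
\end{itemize}
Then $\alpha_{d,s}(N)\leq O(N^{a/\nu}\log^3N)$.
\end{lemma}

\begin{proof}
Let $n$ be the least integer with $n^\nu\geq 8N$. Form $S\subset[n]^D$ by including each point independently with probability $p=n^{\nu-D}/2$. With probability $1-o(1)$, we have $|S|\geq n^\nu/4$.

Let $t=\lceil n^a\log^3n\rceil$. For $C\in\mathcal{C}$, property (b) gives $p|C|=O(n^a\log n)$, so for large $n$,
\begin{equation*}
\Pr[|S\cap C|\geq t]\leq\left(\frac{ep|C|}{t}\right)^t\leq 2^{-t}.
\end{equation*}
By (a), with probability $1-o(1)$ this event occurs for no $C\in\mathcal{C}$. In that case, (c) shows that every free subset of $S$ has fewer than $4t$ points.

Call a set of $d+s$ grid points \emph{bad} if it lies on a $(d-1)$-flat. A bad set is contained in the affine hull of some $d$ of its points. This hull contains at most $n^{d-1}$ grid points, since the projection to some $d-1$ coordinates is injective on it. Hence there are at most $n^{dD+s(d-1)}$ bad sets. Since $(D-\nu)(d+s-1)=(d-1)(D+s)$, the expected number of bad sets in $S$ is at most
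\begin{equation*}
p^{d+s}n^{dD+s(d-1)}=2^{-(d+s)}n^\nu\leq n^\nu/32.
\end{equation*}
So with probability at least $3/4$, there are at most $n^\nu/8$ of them. Fix an outcome with all three properties, and remove a point from each bad set. At least $n^\nu/8\geq N$ points remain, and we let $S'$ consist of $N$ of them.

Let $\pi:\mathbb{R}^D\to\mathbb{R}^d$ be a generic linear map, so that every affinely independent subset of $S'$ with at most $d+1$ points stays affinely independent. In particular, $\pi$ is injective on $S'$. Any $d+s$ points of $S'$ include $d+1$ affinely independent ones, so no $d+s$ points of $\pi(S')$ lie on a hyperplane. Since $\pi$ preserves affine dependencies, a general position subset of $\pi(S')$ with at least $d+1$ points is the image of a free set. It therefore has fewer than $4t=O(N^{a/\nu}\log^3N)$ points.
\end{proof}

We use the container theorem of Saxton and Thomason \cite{ST} in the following form; see \cite[Theorem~4.2]{MS} and \cite[Lemma~3.1]{SZ}.

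\begin{lemma}\label{HCL}
For each $\ell\geq2$, there is a constant $0<c<1$ with the following property. Let $\mathcal{G}$ be an $\ell$-uniform hypergraph with $m$ vertices and at least one edge. Suppose $0<\tau<1/2$ satisfies $\Delta_i(\mathcal{G})\leq c\tau^{i-1}e(\mathcal{G})/m$ for $2\leq i\leq\ell$. Then there are at most $\exp(c^{-1}\tau m\log(1/\tau))$ vertex sets, each inducing at most $(1-c)e(\mathcal{G})$ edges, such that every independent set lies in one of them.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $D\geq d$, and set
\begin{equation*}
a=\max\left\{\frac{D}{2h-1},\ \frac\nu h\right\},\qquad f=h^Dn^a,\qquad m_0=\max\left\{\frac{(hn)^D}{f^{h-1}},\ \frac{4\kappa f}{c}\right\},
\end{equation*}
where $c$ is the constant from Lemma~\ref{HCL} with $\ell=2h$. Note that $f^{2h-1}\geq(hn)^D$ and $m_0\geq 4h^2f$.

Let $C\subset[n]^D$ have size $m\geq m_0$, and put $\tau=\kappa f/(cm)\leq1/4$. Since $\kappa/c\geq1$, we have $c\tau^{i-1}\geq\kappa(f/m)^{i-1}$ for all $i\geq2$. By Lemma~\ref{super}, we may apply Lemma~\ref{HCL} to $\mathcal{H}[C]$. This gives $\exp(O(f\log n))$ subsets of $C$ such that each independent set of $\mathcal{H}[C]$ lies in one of them, and each of them induces at most $(1-c)e(\mathcal{H}[C])$ edges.

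Starting from $[n]^D$, we apply this step to every current set of size at least $m_0$, and repeat. Such a set induces at least one edge by Lemma~\ref{super}, while $e(\mathcal{H})\leq n^{2hD}$. Hence the process stops after $O(\log n)$ rounds. It produces a family $\mathcal{C}$ with $\log|\mathcal{C}|=O(f\log^2n)$, such that every independent set of $\mathcal{H}$ lies in a member of $\mathcal{C}$. Because $ha\geq\nu$, every member has size less than
\begin{equation*}
m_0=O\left(n^{D-(h-1)a}+n^a\right)=O\left(n^{D-\nu+a}\right).
\end{equation*}

An edge of $\mathcal{H}$ is an affinely dependent set of $2h\leq d+1$ points, so free sets are independent in $\mathcal{H}$. Lemma~\ref{reduction} now gives $\alpha_{d,s}(N)\leq O(N^{a/\nu}\log^3N)$. As $D\to\infty$, we have $D/\nu\to(d+s-1)/s$, and hence $a/\nu\to\gamma$. This completes the proof.
\end{proof}

Each circuit in $\pi(S')$ is the image of a minimal affinely dependent set of grid points with the same coefficients. By Cramer's rule, these coefficients can be taken to be integers of absolute value at most $d!\,n^d$. So there are $O(n^{d(d+1)})=O(N^{d(d+1)/\nu})$ shapes, which is at most $N^\epsilon$ when $D$ and $N$ are large.

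\section{Proof of Theorem~\ref{beyond}}\label{sec_beyond}

In this section, $d\geq3$ and $d\not\equiv1\pmod4$. We write $h=\lceil d/2\rceil$ and $r=\lceil h/2\rceil$. Thus either $h=2r$, or else $h=2r-1$ and $d=2h$. We shall prove the following container theorem. Compared with Section~\ref{sec_main}, its containers are smaller by a factor of $M$.

\begin{theorem}\label{containers}
Let $M\leq n$ and $f$ be positive integers with $f\geq8r^2(2M)^D$ and $f^{h+1}\geq n^DM^D$. Then there is a family $\mathcal{C}$ of subsets of $[n]^D$ with
\begin{equation*}
\log|\mathcal{C}|\leq O(f\log^2n)\quad\text{and}\quad|C|\leq O\left(\frac{n^D}{Mf^{h-1}}+f\log n\right)\ \text{ for all }C\in\mathcal{C},
\end{equation*}
such that every free set $I\subset[n]^D$ with $|I|\geq2f$ has at least $|I|/4$ points in some $C\in\mathcal{C}$.
\end{theorem}

We first deduce Theorem~\ref{beyond} from it.

\begin{proof}[Proof of Theorem~\ref{beyond}]
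The assumption $s>h(d-1)$ is equivalent to $\frac{s}{d+s-1}>\frac{h}{h+1}$. By \eqref{nu}, we can therefore fix $D$ so large that $(h+1)\nu>hD$. Define
\begin{equation*}
\mu=\frac{(h+1)\nu-hD}{hD+h+1}\qquad\text{and}\qquad a=\frac{\nu-\mu}{h}=\frac{D(1+\mu)}{h+1}.
\end{equation*}
Since $\nu<D$, we have $0<\mu<1/h$, and hence $a\geq\mu D$. So $M=\lceil n^\mu\rceil$ and $f=\lceil8r^24^Dn^a\rceil$ satisfy the hypotheses of Theorem~\ref{containers}. As $D-\mu-(h-1)a=D-\nu+a$, the resulting family satisfies the hypotheses of Lemma~\ref{reduction}. We conclude that
\begin{equation*}
\alpha_{d,s}(N)\leq O\left(N^{\frac1h-\frac{\mu}{h\nu}}\log^3N\right).\qedhere
\end{equation*}
\end{proof}

For $d=3$, $s=100$, and $D=12$, the exponent above is $0.4897\ldots$. Since $\alpha_{d,s}(N)$ is non-increasing in $s$, this gives the example in the introduction.

The proof of Theorem~\ref{containers} uses the following lemma of Kleitman and Winston \cite{KW}. We include the short argument.

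\begin{lemma}\label{KW}
Let $G$ be a graph on at most $W$ vertices, where $W\geq2$, and let $R\geq2$ and $\beta>0$. Suppose that every set $B$ of at least $R$ vertices contains a vertex with at least $\beta|B|$ neighbours in $B$. Put $q=\lceil\beta^{-1}\log W\rceil$. Then there are at most $(W+1)^q$ sets of size at most $R+q$ such that every independent set lies in one of them.
\end{lemma}

\begin{proof}
Order the vertices. Given an independent set $I$, start with $B=V(G)$. While $|B|\geq R$, let $x$ be the first vertex of maximum degree in $G[B]$. If $x\notin I$, delete $x$ from $B$. If $x\in I$, record $x$, and delete $x$ and its neighbours from $B$. Each recorded vertex reduces $|B|$ by a factor of at most $1-\beta$, so the set $Z$ of recorded vertices has size at most $q$. The set $Z$ determines the whole process, and at the end $I\subset Z\cup B$.
\end{proof}

Let $T\subset[n]^D$ have size $f$, and let $x\in[n]^D\setminus T$. We write $\Sigma X$ for the sum of the points of a set $X$. A \emph{link} of $x$ (with respect to $T$) is a triple $(m,X,Y)$, where $M\leq m<2M$ is an integer, $X$ and $Y$ are disjoint subsets of $T$ with $|X|=r-1$ and $|Y|=r$, and
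\begin{equation*}
v:=\frac{x+\Sigma X-\Sigma Y}{m}\in\mathbb{Z}^D.
\end{equation*}
If $h$ is even, the \emph{label} of this link is $v$. If $h$ is odd, the label is the pair $(v,z)$, where $z$ is the lexicographically first point of $Y$.

To treat both cases together, put $g=1$ for even $h$ and $g=f$ for odd $h$, so that $f^{2r-1}=gf^{h-1}$. The coordinates of $v$ have absolute value at most $rn/M$. Hence the number of possible labels is at most
\begin{equation*}
Q=g\left(\frac{3rn}{M}\right)^D=O\left(gn^DM^{-D}\right).
\end{equation*}
We also set
\begin{equation*}
w=\frac{M}{16(2M)^D}\binom{f}{r-1}\binom{f+1}{r}=\Omega\left(gf^{h-1}M^{1-D}\right).
\end{equation*}

\begin{lemma}\label{seed}
Suppose $f\geq8r^2(2M)^D$, and let $I\subset[n]^D$ with $|I|>f$. Then there is $T\subset I$ of size $f$ such that at least half of the points of $I\setminus T$ have at least $w$ links.
\end{lemma}

\begin{proof}
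Fix $T'\subset I$ of size $f+1$. Write $L=(2M)^D$ and $b=\binom{f+1}{r}$. For $M\leq m<2M$ and an $r$-set $Z\subset T'$, call $(m,Z)$ \emph{popular} if at least $b/(4L)$ of the $r$-sets $Y\subset T'$ satisfy $\Sigma Y\equiv\Sigma Z\pmod m$. There are at most $L$ residue classes modulo $m$, so at most a quarter of all pairs $(m,Z)$ are unpopular. By Markov's inequality, at least half of the points $x\in T'$ have the property that at least half of the pairs $(m,Z)$ with $x\in Z$ are popular.

A given $Z$ intersects at most $r\binom{f}{r-1}=r^2b/(f+1)\leq b/(8L)$ of the $r$-sets in $T'$. So each popular pair $(m,Z)$ with $x\in Z$ yields at least $b/(8L)$ links $(m,Z\setminus\{x\},Y)$ of $x$ with respect to $T'\setminus\{x\}$. Therefore at least half of the points $x\in T'$ have at least $\frac M2\binom{f}{r-1}\frac{b}{8L}=w$ such links.

Now choose $T'$ and then $x\in T'$ uniformly at random, and let $T=T'\setminus\{x\}$. With probability at least $1/2$, the point $x$ has at least $w$ links. Conditioned on $T$, the point $x$ is uniform in $I\setminus T$, so some choice of $T$ has the required property.
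\end{proof}

If a link $(m,X,Y)$ of $x$ and a link $(m',X',Y')$ of $x'$ have the same label, then
\begin{equation}\label{collision}
m'(x+\Sigma X-\Sigma Y)=m(x'+\Sigma X'-\Sigma Y').
\end{equation}

\begin{lemma}\label{distinct}
Let $I$ be free and $T\subset I$. Then all links of all points of $I\setminus T$ have different labels.
\end{lemma}

\begin{proof}
Suppose two such links have the same label. The coefficients on each side of \eqref{collision} sum to zero. If $h$ is even, the equation involves at most $4r=2h\leq d+1$ points. If $h$ is odd, then $Y$ and $Y'$ share the point $z$, so it involves at most $4r-1=2h+1=d+1$ points. As $I$ is free, every point must have the same coefficient on both sides. Since $x,x'\notin T$, this forces $x=x'$ and $m=m'$, and then $X=X'$ and $Y=Y'$.
\end{proof}

\begin{lemma}\label{common}
Let $T$ be free. Then any two distinct points $x,x'\in[n]^D\setminus T$ have $O(gM^2f^{h-2})$ labels in common.
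\end{lemma}

\begin{proof}
We count pairs of links with the same label. First choose $m$ and $m'$, and also $z$ if $h$ is odd. There are at most $gM^2$ ways to do so. Each side of \eqref{collision} now has $h-1$ unknown points of $T$, which are distinct from each other. We also fix which unknowns on the left are equal to which unknowns on the right, in $O(1)$ ways.

After collecting terms, \eqref{collision} becomes
\begin{equation*}
c_1y_1+\dots+c_by_b=u,
\end{equation*}
where $u$ and the non-zero integers $c_i$ are fixed, and the $y_i$ are distinct unknown points of $T$. In addition, there are $j$ unknown points that occur on both sides and cancel, where $b+2j\leq2h-2$. A cancellation is only possible if $m=m'$. So if $j=h-1$, then \eqref{collision} reduces to $x=x'$, which is false. Hence $j\leq h-2$.

Choose the $j$ cancelled points and the first $\max\{b-h,0\}$ of the points $y_i$. Since $j+\max\{b-h,0\}\leq h-2$, there are at most $f^{h-2}$ choices. At most $h$ unknowns remain. Subtracting two solutions for them gives a linear relation, with coefficient sum zero, among at most $2h\leq d+1$ points of $T$. This relation is trivial because $T$ is free, so the two solutions use the same points. Thus the remaining unknowns can be chosen in at most $h!$ ways.
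\end{proof}

\begin{proof}[Proof of Theorem~\ref{containers}]
For each free set $T\subset[n]^D$ of size $f$, we define a graph $G_T$. Its vertices are the points of $[n]^D\setminus T$ that have at least $w$ different labels, and two vertices are adjacent if they have a label in common. Let
\begin{equation*}
R=2+\frac{2Q}{w}=O\left(1+\frac{n^D}{Mf^{h-1}}\right).
\end{equation*}

Consider a set $B$ of at least $R$ vertices. For a label $\lambda$, let $\deg(\lambda)$ be the number of points of $B$ with that label. Then $\sigma:=\sum_\lambda\deg(\lambda)\geq w|B|\geq2Q$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\sum_\lambda\deg(\lambda)(\deg(\lambda)-1)\geq\frac{\sigma^2}{Q}-\sigma\geq\frac{\sigma^2}{2Q}\geq\frac{w^2|B|^2}{2Q}.
\end{equation*}
By Lemma~\ref{common}, each edge of $G_T[B]$ contributes $O(gM^2f^{h-2})$ to the left-hand side. Hence some vertex has at least $\beta|B|$ neighbours in $B$, where $\beta$ does not depend on $B$ or $T$, and
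\begin{equation*}
\beta=\Omega\left(\frac{w^2}{QgM^2f^{h-2}}\right)=\Omega\left(\frac{f^h}{n^DM^D}\right)\geq\Omega\left(\frac1f\right).
\end{equation*}
We apply Lemma~\ref{KW} to $G_T$ with $W=n^D$, so that $q=O(f\log n)$. Let $\mathcal{C}$ consist of all the sets obtained in this way, over all of the at most $n^{Df}$ choices of $T$. Then $\mathcal{C}$ satisfies the two stated bounds.

Finally, let $I$ be free with $|I|\geq2f$, and take $T\subset I$ from Lemma~\ref{seed}. At least $(|I|-f)/2\geq|I|/4$ points of $I\setminus T$ have at least $w$ links. By Lemma~\ref{distinct}, these points are vertices of $G_T$ and form an independent set. So they lie in a member of $\mathcal{C}$.
\end{proof}

\section{Proof of Theorem~\ref{shapes}}

We may assume that $N$ is large. Set $b=\lceil d/(s+1)\rceil$, so that $(s+1)b\leq d+s$. We shall use the following observation twice: no set of at most $d+s$ points of $P$ carries $s$ linearly independent affine dependencies. Otherwise, we could enlarge it to a set of exactly $d+s$ points, whose affine hull would have dimension at most $d-1$.

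\begin{claim}\label{bounded}
For any non-zero reals $c_1,\dots,c_b$ and any $u\in\mathbb{R}^d$, the equation $c_1x_1+\dots+c_bx_b=u$ has $O(1)$ solutions in distinct points of $P$.
\end{claim}

\begin{proof}[Proof of Claim]
Identify a solution with the set of pairs $\{(i,x_i):i\in[b]\}$. If there are enough solutions in terms of $b$ and $s$, the sunflower lemma \cite{ER} gives a sunflower with $(s+1)(b^2+1)$ petals. All petals use the same non-empty set $J$ of indices, and $\sum_{i\in J}c_ix_i$ has the same value on all of them.

A point of $P$ occurs in at most $b$ petals, once for each index. So we can greedily select $s+1$ petals whose point sets are pairwise disjoint. Comparing the first of these with each of the others gives $s$ linearly independent affine dependencies on $(s+1)|J|\leq d+s$ points. This contradicts the observation above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shapes}]
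By the same observation, $P$ does not contain $s$ disjoint circuits of size at most $b$. After deleting at most $sb$ points, we may therefore assume that every circuit has more than $b$ points.

Let $b<j\leq d+1$. To specify a circuit of size $j$, we choose its shape and $j-b$ of its points. By Claim~\ref{bounded}, this leaves $O(1)$ choices for the rest. So there are $O(KN^{j-b})$ circuits of size $j$.

Let $t=c(N^b/K)^{1/d}$ for a small constant $c>0$. We may assume that $t\geq1$, as otherwise a single point suffices. Keep each point independently with probability $t/N$. The expected number of circuits that survive is
\begin{equation*}
O\left(\sum_{j=b+1}^{d+1}Kt^jN^{-b}\right)=O\left(Kt^{d+1}N^{-b}\right)=O(c^dt),
\end{equation*}
which is at most $t/4$ when $c$ is small. Removing a point from each surviving circuit leaves, in expectation, at least $t/2$ points in general position. Since $b/d\geq1/(s+1)$, the theorem follows.
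\end{proof}

\section{Concluding remarks}

\noindent 1. We have not determined the exponent of $\alpha_{d,s}(N)$ for any pair $(d,s)$. For large $s$ it lies between $\frac1d$ and $\frac2d$. For $s=2$, the question of Suk and Zeng remains open.

\begin{problem}
Is there a fixed $d$ with $\alpha_{d,2}(N)=o(N^{1/2})$? Is there an absolute constant $c>0$ such that $\alpha_{d,2}(N)\geq\Omega(N^c)$ for every fixed $d$?
\end{problem}

Theorem~\ref{shapes} answers the second question, with any $c<\frac13$, for sets with $N^{o(1)}$ shapes. A proof for all sets would have to depend on the ground field. Indeed, let $d=2h-1$, let $\mathbb{F}$ be a field of even order $N$, and consider the points $(x,x^2,\dots,x^{d-1},x^{d+1})$ for $x\in\mathbb{F}$. No $d+2$ of them lie on a hyperplane, while any $d+1$ whose parameters sum to zero do. The proof of Lemma~\ref{super} works in the additive group of $\mathbb{F}$ with $V=N$. It shows that every general position subset has size $O(N^{2/(d+1)})$.

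\medskip

\noindent 2. Let $a(D,k,n)$ be the largest number of points of $[n]^D$ with no $k+2$ on a $k$-flat, and let $h=\lfloor(k+2)/2\rfloor$. Lefmann \cite{L} proved $a(D,k,n)\leq O(n^{D/h})$, and Suk and Zeng \cite{SZ} improved this to
\begin{equation}\label{grid}
a(D,k,n)\leq O\left(n^{\frac Dh\left(1-\frac1{hD+1}\right)}\right)
\end{equation}
for $k\equiv2,3\pmod4$. Section~\ref{sec_beyond}, with $d=k+1$, shows that \eqref{grid} also holds for $k\equiv1\pmod4$ with $k\geq5$. Take a large free set of size $2f$, and let $M$ be the largest integer with $8r^2(2M)^D\leq f$. Lemmas~\ref{seed} and~\ref{distinct} give $fw/2\leq Q$. Hence $f^hM=O(n^D)$, and \eqref{grid} follows since $M=\Omega(f^{1/D})$. We do not know whether \eqref{grid} holds for $k\equiv0\pmod4$, or whether Theorem~\ref{beyond} holds for $d\equiv1\pmod4$.

\end{document}
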